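# The radiation equation of state in SU(2) loop quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loop quantum gravity multiplies the energy of radiation by a correction function $\alpha$. The Abelian truncation gives $\alpha-1\propto j^{-2}$, where $j$ is the spin associated with the volume of a lattice site. Here $\alpha$ is derived from the SU(2) operators on a cubic graph. Its leading correction measures fluctuations of the metric, which obey an uncertainty relation. As a result, nondegenerate states satisfy $\alpha\ge 1+(\nu/2-o(1))j^{-4/3}$, where $\nu\approx0.57$ is the lowest energy of Montgomery's quartic oscillator. Gauge invariant states attain the bound, and give $w-\frac13\simeq\frac49\nu j^{-4/3}$.

## I. INTRODUCTION

The expansion of a Friedmann–Robertson–Walker universe depends on its matter content through the relation between pressure $P$ and energy density $\rho$. For radiation, $w=P/\rho$ equals $\frac13$ in every field configuration, and $\rho$ falls with the scale factor as $a^{-4}$. Both facts come from the conformal invariance of Maxwell's theory. A quantum geometry carries a length scale, so neither need survive quantization of the metric.

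In loop quantum gravity, the metric factor of the Maxwell Hamiltonian is represented by commutators of holonomies with the volume operator [1]. Bojowald and Das [2] showed that this multiplies the classical Hamiltonian by a function $\alpha$ of the volume $V$ of a lattice site, with

$$w=\frac13-\frac{d\log\alpha}{d\log V},\qquad \rho\propto\alpha\,a^{-4}.\tag{1}$$

To compute $\alpha$ they diagonalized the triad, which replaces SU(2) by U(1). With $V=(8\pi\gamma\ell_{\rm P}^2j)^{3/2}$, their eigenvalues give $\alpha-1\simeq 7/(256j^2)$. Corrections of this type have since been compared with nucleosynthesis [3] and the microwave background [4].

Non-Abelian commutators are known to behave differently near zero volume [5]. At large volume, fluctuation terms in matter Hamiltonians have been computed for U(1)$^3$ coherent states [6,7] and for homogeneous quantum geometries [8]. For SU(2) there is a semiclassical perturbation theory [9], which has been applied to the gravitational Hamiltonian in cosmological coherent states [10]. The leading action of SU(2) operators on quantum-reduced spin networks is also known [11]. These semiclassical results concern particular families of states. They leave open how small the correction to $w$ can be, and whether any SU(2) state reproduces the Abelian law.

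We answer both questions for the graph and the operator of [2], without the truncation. Define

$$\nu=\min_{\mu\in\mathbb R}\ \min{\rm spec}\left[-\frac{d^2}{dt^2}+\Big(\frac{t^2}{2}-\mu\Big)^2\right].\tag{2}$$

The operator in brackets is Montgomery's [12]. The minimum is attained, is positive, and has an even eigenfunction. Its numerical value is $\nu\approx0.57$ [13]. We will show that

$$\alpha\ \ge\ 1+\Big(\frac\nu2-o(1)\Big)j^{-4/3}\qquad(j\to\infty)\tag{3}$$

for all states in which very small volumes and disproportionately large spins are sufficiently improbable. The precise statement is Eq. (19). We also construct gauge invariant states for which equality holds. The true correction therefore exceeds the Abelian one by a factor of at least about $10\,j^{2/3}$.

The bound rests on the noncommutativity of fluxes, and on the resulting uncertainty in the shape of a lattice site [14]. A quartic oscillator with the same type of scaling governs planar squeezing of a single spin [15]. Here the observables are quadratic in six spins, and the minimization runs over the spin quantum numbers as well.

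## II. CANONICAL FORMULATION

### A. Hamiltonian

With unit lapse and vanishing shift, the Maxwell Hamiltonian is

$$H=\int d^3x\,\frac{q_{ab}}{\sqrt q}\Big(2\pi\,\pi^a\pi^b+\frac1{8\pi}B^aB^b\Big).$$

On a cubic lattice we replace $\pi^a$ and $B^a$ by their fluxes $\Pi_{v,I}$ and $B_{v,I}$ at the vertex $v$ in direction $I=1,2,3$. Then

$$H=\sum_{v,I,J}M_{v,IJ}\Big(2\pi\,\Pi_{v,I}\Pi_{v,J}+\frac1{8\pi}B_{v,I}B_{v,J}\Big).\tag{4}$$

Let $K_1,K_2,K_3$ be the fluxes of the densitized triad at $v$, each an internal three-vector. Put

$$Q=K_1\cdot(K_2\times K_3),\qquad N_1=K_2\times K_3\quad\text{and cyclic}.\tag{5}$$

The volume of the site is $V=|Q|^{1/2}$, and $M_{IJ}=|Q|^{-3/2}N_I\cdot N_J$.

### B. Equation of state

Suppose that $M_{v,IJ}=\alpha V^{-1/3}\delta_{IJ}$ at every vertex. An isotropic classical geometry has this form with $\alpha=1$. Then

$$H=\alpha V^{-1/3}H_0,\qquad H_0=\sum_{v,I}\Big(2\pi\,\Pi_{v,I}^2+\frac1{8\pi}B_{v,I}^2\Big).\tag{6}$$

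Since $H_0$ does not contain the geometry, it is conserved for any time dependence of $\alpha$ and $V$, and for any classical or quantum state of the radiation. The energy is thus $E\propto\alpha V^{-1/3}$. Pressure is minus the derivative of energy by total volume, which on a fixed graph gives (1). The remaining task is to find $\alpha$.

## III. QUANTIZATION

### A. Gravitational variables and lattice states

We use units in which $4\pi\gamma\ell_{\rm P}^2=1$. Six outgoing edges $\pm I$ meet at a vertex, and each carries an angular momentum operator $J_{\pm I}$. Define

$$K_I=J_I-J_{-I},\qquad L_I=J_I+J_{-I}.$$

Operators with different $I$ commute, so (5) has no ordering ambiguity. The operator $V=|Q|^{1/2}$ is the Ashtekar–Lewandowski volume [16].

Let $g_{\pm I}$ be the edge holonomies in a fixed representation of spin $s>0$. Its generators $S^a$ obey ${\rm tr}(S^aS^b)=\kappa_s\delta^{ab}$. The choice in [2] is $s=\frac12$. Each holonomy is unitary and satisfies $gJg^{-1}=J+S$ on its own edge. Hence $g_{\pm I}Qg_{\pm I}^{-1}=Q\pm S\cdot N_I$, and the commutator operator of [1,2] is exactly

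$$C_I^a=-\frac2{\kappa_s}\sum_{\sigma=\pm}\sigma\,{\rm tr}\big(S^ag_{\sigma I}[g_{\sigma I}^{-1},V^{1/2}]\big)=\frac2{\kappa_s}\sum_{\sigma=\pm}\sigma\,{\rm tr}\big(S^a\,|Q+\sigma S\cdot N_I|^{1/4}\big).\tag{7}$$

The classical limit fixes the prefactor. The metric factor in (4) becomes $M_{IJ}=\frac12(C_I\cdot C_J+C_J\cdot C_I)$. Both $V$ and the self-adjoint operators $C_I^a$ preserve the six spins.

A vertex state will be any density matrix for the six angular momenta. It need not be pure, gauge invariant or of definite spin.

### B. Effective Maxwell Hamiltonian

As in [2,6], the effective Hamiltonian is the expectation value of (4) in the gravitational state. We define $j$ and $\alpha$ by

$$\langle V\rangle=(2j)^{3/2},\qquad \alpha=\frac13\sum_I\langle M_{II}\rangle\,\langle V\rangle^{1/3}.\tag{8}$$

If all vertex states agree and are invariant under the rotations of the cube, then $\langle M_{IJ}\rangle\propto\delta_{IJ}$. Equations (6) and (1) then hold with $V$ replaced by $\langle V\rangle$. Our bounds on $\alpha$ do not need this symmetry.

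For comparison, treat the fluxes in (7) as commuting orthogonal vectors of length $2j$ and take $s=\frac12$. This gives the correction function of [2],

$$\alpha_{\rm U(1)}=16(2j)^{3/2}\Big[(2j+\tfrac12)^{1/4}-(2j-\tfrac12)^{1/4}\Big]^2=1+\frac7{256j^2}+O(j^{-4}).\tag{9}$$

### C. Correction function and metric fluctuations

Fix $\Lambda>1$ and $0<\varepsilon\le\frac12$. For a small parameter $h$, let

$$z_I=hK_I,\qquad y_I=hL_I,\qquad n_I=h^2N_I,\qquad d=h^3Q,\qquad G_{IJ}=z_I\cdot z_J .$$

From now on a hat distinguishes an operator from the corresponding function, where this is needed. If all spins are at most $\Lambda/(2h)$, these operators are uniformly bounded. The commutators of $\hat z$ and $\hat y$ are $ih$ times the brackets

$$\{z_I^a,z_I^b\}=\{y_I^a,y_I^b\}=\epsilon^{abc}y_I^c,\qquad\{y_I^a,z_I^b\}=\epsilon^{abc}z_I^c.\tag{10}$$

Set $\hat m=\frac13h^{-1/2}\sum_IM_{II}$ and $\hat v=|\hat d|^{1/2}$, so that $\alpha=\langle\hat m\rangle\langle\hat v\rangle^{1/3}$ for every $h$. Introduce

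$$\hat\Phi=\hat m+\tfrac13\hat v-\tfrac43 .$$

The choice $h=1/(2j)$ makes $\langle\hat v\rangle=1$. For other $h$ we use the inequality of arithmetic and geometric means:

$$\alpha=1+\langle\hat\Phi\rangle\quad\text{for }h=\frac1{2j},\qquad\alpha^{3/4}\le1+\tfrac34\langle\hat\Phi\rangle\quad\text{for all }h.\tag{11}$$

The classical counterpart of $\hat\Phi$ is

$$\Phi=\tfrac13(\det G)^{1/4}\big(1+{\rm tr}\,G^{-1}\big)-\tfrac43 .$$

Write $G=e^\Xi$, with eigenvalues $\Xi_k$ of $\Xi$. Then $3\Phi+4$ is a sum of four exponentials, with exponents $\frac14{\rm tr}\,\Xi$ and $\frac14{\rm tr}\,\Xi-\Xi_k$. The exponents add up to zero. Therefore $\Phi\ge0$, with equality only at $G=1$, and

$$\Phi=\tfrac16{\rm tr}\,\Xi^2-\tfrac1{24}({\rm tr}\,\Xi)^2+O(\Xi^3).$$

This quadratic form is diagonal in the variables

$$x_1=G_{23},\qquad u_1=G_{22}+G_{33}-G_{11}-1\quad\text{and cyclic}.$$

Namely, $\Phi=\Phi_2+O(|G-1|^3)$ with

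$$\Phi_2=\sum_I\Big(\frac{x_I^2}3+\frac{u_I^2}{24}\Big).\qquad\text{We define}\quad D=\sum_I\Big(\frac{\hat x_I^2}3+\frac{\hat u_I^2}{24}\Big).\tag{12}$$

The gauge invariant operator $D$ is the mean square deviation of the metric from an isotropic one.

Appendix A carries this expansion over to the operators. Let $\Theta$ be the projector onto $\hat v<\varepsilon$. For each $0<\delta<1$ there is a constant $C_\delta$ such that, for spins at most $\Lambda/(2h)$,

$$\hat\Phi\ \ge\ (1-\delta)\frac{D}{1+C_\delta D}-C_\delta h^2-\frac73\Theta.\tag{13}$$

If in addition $\langle\Theta\rangle=O(h^6)$, then

$$\big|\langle\hat\Phi\rangle-\langle D\rangle\big|\le\delta\langle D\rangle+C_\delta\big(\langle D^2\rangle+h^2\big).\tag{14}$$

For such states, a change of the representation $s$ alters $\alpha$ only by $O(j^{-2})$.

As a first application, let the six edges be uncorrelated, with means $\langle J_{\pm I}\rangle=\pm j_0e_I$ along orthonormal vectors $e_I$, and with spins $O(j_0)$. Suppose that products of $k$ centered components have norm $O(j_0^{k/2})$ on the state, as for spin coherent states. Let $\sigma_\parallel^2$ be the variance along each edge and $\sigma_\perp^2$ that of each transverse component.

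For $h=1/(2j_0)$ we have $\langle\hat d\rangle=1$ and $\langle(\hat d-1)^{2k}\rangle=O(j_0^{-k})$. Hence $\langle\hat v\rangle=1+O(1/j_0)$, $j=j_0+O(1)$ and $\langle\Theta\rangle=O(j^{-6})$. Linearizing $x_I$ and $u_I$ gives $\langle\hat x_I^2\rangle\simeq\sigma_\perp^2/j^2$ and $\langle\hat u_I^2\rangle\simeq6\sigma_\parallel^2/j^2$, while $\langle D^2\rangle=O(j^{-2})$. Thus (11) and (14) imply

$$\alpha=1+\frac{\sigma_\perp^2+\frac34\sigma_\parallel^2}{j^2}+o(j^{-1}).\tag{15}$$

Heisenberg's relation requires $\sigma_\perp^2\ge j_0/2$. The best states of this class are the reduced spin networks of [11], with $\alpha\simeq1+1/(2j)$.

### D. The smallest possible correction

Correlations between edges can lower $\langle D\rangle$ below order $1/j$, because all brackets between the $G_{IJ}$ vanish at $y_I=0$. The obstruction appears in a double bracket. From (10),

$$\zeta:=\{u_1,x_1\}=2(y_2-y_3)\cdot n_1,$$

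$$\{\zeta,x_1\}=-4|n_1|^2+O(|y|^2),\qquad\{\zeta,u_1\}=O(|y|^2).\tag{16}$$

Here we used $\{y_2,x_1\}=-n_1$, $\{y_3,x_1\}=n_1$ and $\{y_I,u_1\}=0$. The remainders are polynomials, quadratic in $y$.

Near $G=1$, $y=0$, the algebra (16) is that of $-i\,d/dt$, $t$ and $t^2/2-\mu$, up to scale. Each of the three terms of $D$ then resembles the oscillator (2). Appendix B proves that

$$D\ \ge\ \big(2^{1/3}\nu-o(1)\big)h^{4/3}\tag{17}$$

uniformly for all spins at most $\Lambda/(2h)$.

Now take an arbitrary vertex state and set $h=1/(2j)$. Define

$$p={\rm Prob}\big(\text{some spin exceeds }\Lambda j,\ \text{or }V<\varepsilon\langle V\rangle\big).\tag{18}$$

This is meaningful because the spins commute with $V$. In sectors with a spin above $\Lambda j$ we use $\hat\Phi\ge-\frac43$. In all others we insert (17) into (13), and let $\delta\to0$ after $j\to\infty$. With (11), the result is

$$\boxed{\ \alpha\ \ge\ 1+\Big(\frac\nu2-o(1)\Big)j^{-4/3}-\frac73\,p\ }\tag{19}$$

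The term $o(1)$ depends on $j$, $\Lambda$, $\varepsilon$ and $s$, but not on the state. So (3) holds whenever $p=o(j^{-4/3})$.

Some term of order $p$ is unavoidable. The state with all spins zero has $M_{IJ}=V=0$, and mixing it in with weight $p$ multiplies $\alpha$ by $(1-p)^{4/3}$.

The bound is sharp. For every large spin $j_0$, Appendix C constructs an intertwiner of six spins $j_0$, invariant up to sign under the rotations of the cube, with

$$p=0,\qquad j/j_0\to1,\qquad\alpha=1+\Big(\frac\nu2+o(1)\Big)j^{-4/3}.\tag{20}$$

Placing it at every vertex gives a gauge invariant spin network for which (6) holds.

## IV. COSMOLOGICAL APPLICATIONS

Consider an expansion on a fixed graph, described by any differentiable family of homogeneous, cubically symmetric states. Assume that $p=o(j^{-4/3})$ and that the classical limit $\alpha\to1$ is reached as $j\to\infty$. Equations (1) and (19) give

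$$\int_V^\infty\Big(w-\frac13\Big)\,d\log V'=\log\alpha\ \ge\ \Big(\frac\nu2-o(1)\Big)j^{-4/3}.\tag{21}$$

If $w-\frac13\le b\,j^{-4/3}$ for all large $j$, the left side is at most $\frac98b\,j^{-4/3}$, since $V\propto j^{3/2}$. Therefore

$$\limsup_{j\to\infty}\ j^{4/3}\Big(w-\frac13\Big)\ \ge\ \frac{4\nu}9 .\tag{22}$$

This holds whichever family the gravitational dynamics selects. In particular, the Abelian law $w-\frac13=O(j^{-2})$ is excluded.

The states (20) have discrete volumes. For them we use the mean value $\bar w=-\Delta\log E/\Delta\log V$ over an expansion from $j$ to $\lambda j$, with $\lambda>1$ fixed:

$$\bar w=\frac13+\Big(\frac{\nu\,(1-\lambda^{-4/3})}{3\log\lambda}+o(1)\Big)j^{-4/3}.\tag{23}$$

This is the mean of $\frac13+\frac49\nu j^{-4/3}$ over the same interval. In this averaged sense, the leading corrections compare as follows.

| Geometry | $\alpha-1$ | $w-\frac13$ |
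|---|---|---|
| U(1) truncation [2] | $\frac7{256}j^{-2}$ | $\frac7{192}j^{-2}$ |
| SU(2), reduced spin networks | $\frac12j^{-1}$ | $\frac13j^{-1}$ |
| SU(2), optimal states | $\frac12\nu j^{-4/3}$ | $\frac49\nu j^{-4/3}$ |

On a fixed graph $j\propto a^2$. In the parametrization $\alpha-1\propto a^{-\sigma}$ of [4], we thus have $\sigma\le\frac83$ in place of the Abelian value $4$.

The bound (19) refers to a single instant, so it also applies if the lattice is refined during the expansion. In terms of the spacing $\ell=\langle V\rangle^{1/3}$, its leading term is

$$\alpha-1\ \gtrsim\ \frac\nu2\Big(\frac{8\pi\gamma\ell_{\rm P}^2}{\ell^2}\Big)^{4/3}.$$

An upper limit $\alpha-1\le\Delta$ of the kind considered in [3] then yields a lower limit on $\ell/\ell_{\rm P}$ that grows as $\Delta^{-3/8}$ for small $\Delta$. The Abelian formula gives only $\Delta^{-1/4}$.

## V. DISCUSSIONS

Equation (1) survives the passage to SU(2), but the origin and size of $\alpha-1$ change. The finite differences that produce (9) remain of order $j^{-2}$. They are dominated by fluctuations of the metric, which raise the energy of radiation at fixed mean volume and cannot be squeezed away.

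The exponent has a simple interpretation. Fixing the angles between the three fluxes to an accuracy $\theta$ requires angular momenta $L_I\sim1/\theta$. Since $K_I^2+L_I^2$ is fixed by the spins, the lengths of the fluxes then fluctuate by a relative amount $(j\theta)^{-2}$. The sum $\theta^2+(j\theta)^{-4}$ is smallest at $\theta\sim j^{-2/3}$.

The leading correction is independent of the holonomy representation. If the electric and magnetic terms use different representations, their correction functions agree up to $O(j^{-2})$ for the states covered by (14). Nothing depends on the form of $H_0$, so the results apply equally to a Yang–Mills field with the same metric factor.

Our statements are asymptotic in $j$ and concern cubic graphs. Like those of [2], they treat the radiation as coupled to expectation values of the geometry. We have not solved the gravitational constraint, and we do not claim that the dynamics preserves the optimal states. The lower bounds (19) and (22) need no such input.

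## APPENDIX A: OPERATOR ESTIMATES

In all appendices, estimates of operators are in norm and uniform for spins at most $\Lambda/(2h)$. We write $A\circ B=\frac12(AB+BA)$. A commutator of two polynomials in $\hat z,\hat y$ is $h$ times another such polynomial, whose leading part is $i$ times the bracket (10).

### 1. Functions of the fluxes

We use the Weyl calculus for several operators [17]. For $F(z)=\int\tilde F(\xi)e^{i\xi\cdot z}d^9\xi$, define

$${\rm Op}(F)=\int\tilde F(\xi)\,e^{i\xi\cdot\hat z}\,d^9\xi .$$

For complex $\xi$ we have $\|e^{i\xi\cdot\hat z}\|\le e^{3\Lambda|{\rm Im}\,\xi|}$. By the Paley–Wiener theorem, ${\rm Op}(F)$ depends only on $F$ near the ball $|z|\le3\Lambda$. It is thus defined for all smooth $F$, and bounded in terms of finitely many derivatives. Polynomials are mapped to their symmetrized versions.

Let $A=\xi\cdot\hat z$ and $B=\xi'\cdot\hat z$. The product $e^{itA}e^{itB}$ solves $\dot{\mathcal E}=i(A+B+it[A,B]+O(h^2))\mathcal E$. Duhamel's formula gives

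$$e^{iA}e^{iB}=e^{i(A+B)}-\int_0^1t\,e^{i(1-t)(A+B)}[A,B]\,e^{it(A+B)}dt+O(h^2),$$

with a constant polynomial in $\xi$ and $\xi'$. The integral is odd under $A\leftrightarrow B$. This proves the first of the following rules, for real smooth $F$, $F'$ and $\phi$:

$$\begin{aligned}{\rm Op}(F)\circ{\rm Op}(F')&={\rm Op}(FF')+O(h^2),\\ {\rm Op}(F')\,{\rm Op}(F)\,{\rm Op}(F')&={\rm Op}(F'^2F)+O(h^2),\\ \phi({\rm Op}(F))&={\rm Op}(\phi(F))+O(h^2).\end{aligned}\tag{A1}$$

The second rule follows from $BAB=2B\circ(B\circ A)-B^2\circ A$.

For the third, $\mathcal E(t)={\rm Op}(e^{itF})$ solves $\dot{\mathcal E}=i\,{\rm Op}(F)\circ\mathcal E+O(h^2)$, with an error polynomial in $t$. The homogeneous equation has the isometric propagator $\mathcal E\mapsto e^{it{\rm Op}(F)/2}\mathcal E\,e^{it{\rm Op}(F)/2}$. Hence $\mathcal E(t)=e^{it{\rm Op}(F)}+O(h^2)$, again with polynomial growth. Integrating against the Fourier transform of $\phi$, cut off outside a bounded interval, gives the rule.

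A smooth function of a bounded self-adjoint operator is Lipschitz in norm. So we also have $\phi(D)={\rm Op}(\phi(\Phi_2))+O(h^2)$.

Finally, let $F$ be smooth and positive away from the set $G=1$, on a neighborhood of the ball. Suppose that near this set $F$ is a smooth function of $G$ with a nondegenerate minimum of value zero. There $F=\sum_{k,l}A_{kl}\,\Delta_k\Delta_l$, where the $\Delta_k$ are the entries of $G-1$ and $A$ is a smooth positive definite matrix. Taking $A^{1/2}$ writes $F$ as a sum of squares. Elsewhere $F=(\sqrt F)^2$. A quadratic partition of unity makes $F$ a finite sum of squares of smooth functions, and (A1) gives

$${\rm Op}(F)\ge-O(h^2).\tag{A2}$$

### 2. The commutator operator

With $W=h\,S\cdot\hat n_I$, Eq. (7) reads

$$c_I^a:=h^{-1/4}C_I^a=\frac2{h\kappa_s}\sum_\sigma\sigma\,{\rm tr}\big(S^a|\hat d+\sigma W|^{1/4}\big).$$

In particular $\|c_I^a\|=O(1/h)$ and $\hat m=\frac13\sum(c_I^a)^2$.

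We have $W=O(h)$, $[\hat d,W]=O(h^2)$ and $[\hat d,[\hat d,W]]=O(h^3)$. The Dyson series therefore gives

$$e^{it(\hat d+W)}e^{-it\hat d}=1+itW-\tfrac12t^2\big([\hat d,W]+W^2\big)+O\big(h^3(1+t^4)\big).$$

It follows that, for smooth $\phi$,

$$\phi(\hat d\pm W)=\phi(\hat d)\pm W\phi'(\hat d)+\tfrac12\big(W^2\pm[\hat d,W]\big)\phi''(\hat d)+O(h^3).\tag{A3}$$

Choose three smooth even functions:

- $f(t)=|t|^{1/4}$ for $|t|\ge\varepsilon^2/4$;
- $\vartheta(t)=1$ for $|t|\le\varepsilon^2/4$, with support in $|t|<\varepsilon^2/2$;
- $0\le\chi\le1$, with $\chi(t)=0$ for $|t|\le\varepsilon^2/2$ and $\chi(t)=1$ for $|t|\ge\varepsilon^2$.

By (A3), $\vartheta(\hat d\pm W)\chi(\hat d)=O(h^3)$. Since $|t|^{1/4}-f=(|t|^{1/4}-f)\vartheta$, we may replace $|\hat d\pm W|^{1/4}$ by $f(\hat d\pm W)$ to the left of $\chi(\hat d)$, with error $O(h^3)$.

Now apply (A3) to $f$. The terms even in $W$ cancel. Using ${\rm tr}(S^aW)=h\kappa_s\hat n_I^a$ and $[f'(\hat d),\hat n]=[\hat d,\hat n]f''(\hat d)+O(h^2)$, we obtain

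$$c_I^a\,\chi(\hat d)=\tilde c_I^a\,\chi(\hat d)+O(h^2),\qquad\tilde c_I^a=4f'(\hat d)\circ\hat n_I^a.\tag{A4}$$

The operator $\tilde c_I^a$ is bounded and independent of $s$.

### 3. Proof of (13) and (14)

Let $m=\frac13|d|^{-3/2}\sum_I|n_I|^2$ and $\chi=\chi(d)$. By (A4), its adjoint and (A1),

$$\hat m\ \ge\ \tfrac13\sum c_I^a\,\chi(\hat d)^2\,c_I^a={\rm Op}(\chi^2m)+O(h^2).$$

Likewise $\hat v\ge\chi(\hat d)^2\hat v={\rm Op}(\chi^2|d|^{1/2})+O(h^2)$. Define the smooth function $\Phi_\chi=\chi^2\Phi+1-\chi^2$. Since $1-\chi(\hat d)^2\le\Theta$, we find

$$\hat\Phi\ \ge\ {\rm Op}(\Phi_\chi)-\tfrac73\Theta-O(h^2).\tag{A5}$$

Suppose next that $\langle\Theta\rangle=O(h^6)$, and let $\psi$ be the state or its purification. Then $(1-\chi(\hat d))\psi=O(h^3)$. By (A4) and $\|c_I^a\|=O(1/h)$, we get $c_I^a\psi=\tilde c_I^a\psi+O(h^2)$. Factors $\chi(\hat d)$ may be inserted next to $\psi$ in expectation values of bounded operators, at a cost $O(h^3)$. Hence (A1) gives

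$$\langle\hat\Phi\rangle=\langle{\rm Op}(\Phi_\chi)\rangle+O(h^2).\tag{A6}$$

The right side does not depend on $s$, except through its error term.

The function $\Phi_\chi$ equals $\Phi_2+O(\Phi_2^{3/2})$ near $G=1$. Outside any neighborhood of $G=1$, it is bounded above and below by positive constants on bounded sets. For large $C_\delta$, the functions

$$\Phi_\chi-\frac{(1-\delta)\Phi_2}{1+C_\delta\Phi_2}\qquad\text{and}\qquad(1+\delta)\Phi_2+C_\delta\Phi_2^2-\Phi_\chi$$

therefore satisfy the hypothesis of (A2). Consequently

$$\frac{(1-\delta)D}{1+C_\delta D}-O(h^2)\ \le\ {\rm Op}(\Phi_\chi)\ \le\ (1+\delta)D+C_\delta D^2+O(h^2).$$

After enlarging $C_\delta$, this gives (13) by (A5). It gives (14) by (A6) and $D/(1+C_\delta D)\ge D-C_\delta D^2$.

## APPENDIX B: THE UNCERTAINTY RELATION

To prove (17), take any sequence $h\to0$, any allowed spins, and unit vectors $\psi$ with $\langle D\rangle=O(h^{4/3})$. Put

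$$\eta=2^{1/6}h^{2/3},\qquad X=\frac{\hat x_1}\eta,\qquad U=-\frac{\hat u_1}{\sqrt8\,\eta},\qquad T=i[X,U].$$

The first term of $D$ is $\frac13\eta^2(X^2+U^2)$, and the other two are its cyclic permutations. It therefore suffices to show that

$$\liminf\big(\|X\psi\|^2+\|U\psi\|^2\big)\ge\nu.\tag{B1}$$

### 1. The operators $\hat y_I$ are small on $\psi$

Let $A$ and $B$ be entries of $\hat G-1$. By assumption, $A\psi$ and $B\psi$ are $O(h^{2/3})$. The operator $Y=[A,B]/(ih)$ is bounded and self-adjoint, and its commutators with $A$ and $B$ are $O(h)$. Thus

$$h\|Y\psi\|^2\le2\|Y\|\,\|A\psi\|\,\|B\psi\|+O(h)\big(\|A\psi\|+\|B\psi\|\big)=O(h^{4/3}),$$

so $Y\psi\to0$. The brackets

$$\{G_{12},G_{13}\}=y_1\cdot n_1,\qquad\{G_{11},G_{13}\}=-2y_1\cdot n_2,\qquad\{G_{11},G_{12}\}=2y_1\cdot n_3$$

and their cyclic permutations contain all nine products $y_I\cdot n_J$. Moreover,

$$y_I=(1-\det G)\,y_I+d\sum_J(y_I\cdot n_J)\,z_J .$$

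Each term has a factor whose operator sends $\psi$ to zero in the limit, and reordering costs $O(h)$. Hence $\hat y_I\psi\to0$.

Now use (16), $|n_1|^2=G_{22}G_{33}-G_{23}^2$ and $\eta^3=\sqrt2h^2$. We find $T=-h(\hat\zeta+O(h))/(\sqrt8\eta^2)$ and

$$i[X,U]=T,\qquad i[X,T]=1+R_1,\qquad i[U,T]=R_2 .\tag{B2}$$

The remainders are bounded polynomials in $\hat z,\hat y$, and $R_k\psi\to0$. Their commutators with $X$, $U$ and $T$ are $O(h^{1/3})$.

### 2. The mean of $|T|$ is bounded

From $\arctan t=\int_0^\infty e^{-r}r^{-1}\sin(rt)\,dr$ we get $\|[A,\arctan T]\|\le\|[A,T]\|$. By (B2), both $X\arctan(T)\psi$ and $U\arctan(T)\psi$ are bounded. Therefore

$$\langle T\arctan T\rangle\le\|X\arctan(T)\psi\|\,\|U\psi\|+\|U\arctan(T)\psi\|\,\|X\psi\|=O(1),$$

and so $\langle|T|\rangle=O(1)$.

### 3. The limiting representation

Call a bounded sequence of vectors *good* if $R_1$ and $R_2$ send it to zero in the limit. The sequence $\psi$ is good. Exponentials $e^{iA}$ of real linear combinations of $X,U,T$ preserve good sequences, uniformly for bounded coefficients, because $\|[R_k,e^{iA}]\|\le\|[R_k,A]\|\to0$.

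Integrating (B2) gives, with errors tending to zero in norm,

$$\begin{aligned}e^{itX}Te^{-itX}&=T+t(1+R_1)+o(1),\\ e^{itX}Ue^{-itX}&=U+tT+\tfrac12t^2(1+R_1)+o(1),\\ e^{itU}Te^{-itU}&=T+tR_2+o(1).\end{aligned}$$

By Duhamel's formula, the remainders drop out of exponentials acting on good sequences. On these, up to $o(1)$,

$$\begin{aligned}e^{itX}e^{irT}e^{-itX}&=e^{ir(T+t)},\\ e^{itX}e^{irU}e^{-itX}&=e^{ir(U+tT+t^2/2)},\\ e^{irU}e^{ir'T}&=e^{ir'T}e^{irU}=e^{i(rU+r'T)}.\end{aligned}\tag{B3}$$

This is the multiplication law of the four-dimensional nilpotent (Engel) group defined by (B2) with $R_k=0$.

Pass to a subsequence that realizes the lower limit in (B1), and take limits along a free ultrafilter. By (B3),

$$\omega(\theta,r,r',t)=\lim\,\langle\psi,e^{i\theta}e^{irU}e^{ir'T}e^{itX}\psi\rangle$$

is a positive definite function on that group. It is continuous at the identity, since $\|X\psi\|$, $\|U\psi\|$ and $\langle|T|\rangle$ are bounded. The GNS construction yields a continuous unitary representation with a unit cyclic vector $\Omega$. Its generators $X_\infty,U_\infty,T_\infty$ satisfy (B3) exactly.

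For a self-adjoint $A$ one has $\|A\Omega\|^2=\sup_{t\ne0}2t^{-2}(1-{\rm Re}\langle\Omega,e^{itA}\Omega\rangle)$. Hence $\|X_\infty\Omega\|^2+\|U_\infty\Omega\|^2$ is at most the left side of (B1).

By the Stone–von Neumann theorem, the representation space is $L^2(\mathbb R)\otimes\mathcal K$, with $X_\infty=-i\,d/dt$ and $T_\infty=t$. By (B3), the group $e^{irU_\infty}e^{-irT_\infty^2/2}$ commutes with the groups generated by both. Thus $U_\infty=t^2/2-\hat\mu$ for a self-adjoint operator $\hat\mu$ on $\mathcal K$. Diagonalizing $\hat\mu$ and applying (2) for each of its values gives $\|X_\infty\Omega\|^2+\|U_\infty\Omega\|^2\ge\nu$. This proves (B1).

## APPENDIX C: OPTIMAL STATES

### 1. Representation on three spheres

Let all six spins equal $j_0$, and put $h_0=1/(2j_0+1)$. A pair of opposite edges contains each spin $l=0,\dots,2j_0$ once. We identify it with the spherical harmonics of degree $l\le2j_0$ in a unit vector $r_I$. Then $L_I$ is the orbital angular momentum, and exchange of the two edges acts as $r_I\to-r_I$ up to an overall sign.

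The vector operator $K$ is odd under this exchange, so it changes $l$ by $\pm1$. Let $r^\pm$ be the parts of multiplication by $r$ that raise and lower $l$. With suitable phases, the Wigner–Eckart theorem gives

$$h_0K=r^+b(l+1)+r^-b(l),\qquad b(l)\ge0.$$

The Casimir relation $h_0^2K^2=1-h_0^2(L^2+1)$ becomes

$$\frac{(l+1)\,b(l+1)^2+l\,b(l)^2}{2l+1}=1-h_0^2(l^2+l+1).$$

Its solution is $b(l)=(1-h_0^2l^2)^{1/2}$.

We extend $K$ to all of $L^2(S^2)$ by setting $b(l)=0$ for $l>2j_0$. The extension commutes with the projector onto $l\le2j_0$. Expanding $b$ gives

$$h_0K=r\big(1-\tfrac12h_0^2L^2\big)+\mathcal R\,\big[h_0^2(l+1)+h_0^4(l+1)^4\big],\tag{C1}$$

with $\mathcal R$ uniformly bounded.

### 2. Trial states

Let $\xi_1=r_2\cdot r_3$ and cyclic, and let $\eta=2^{1/6}h_0^{2/3}$. Take an even $\varphi\in C_c^\infty(\mathbb R)$ of unit norm. Define the normalized function

$$\Psi\propto\prod_I\varphi(\xi_I/\eta)\quad\text{where }\det(r_1,r_2,r_3)>0,\qquad\Psi=0\ \text{ elsewhere}.$$

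For small $\eta$ it is smooth. It is invariant under simultaneous rotations of the $r_I$, which is the Gauss constraint. It is also invariant under signed permutations of the $r_I$ with determinant one, which represent the rotations of the cube.

On the support of $\Psi$, the measure is proportional to $(1+O(\eta^2))\,d^3\xi$. On functions of $\xi$,

$$-L_1^2=(1-\xi_2^2)\partial_2^2+(1-\xi_3^2)\partial_3^2+2(\xi_1-\xi_2\xi_3)\partial_2\partial_3-2\xi_2\partial_2-2\xi_3\partial_3 .$$

Hence each factor $l_I+1$ applied to $\Psi$ costs $O(1/\eta)$ in norm, and

$$(L_2^2+L_3^2-L_1^2)\Psi=-2\partial_1^2\Psi+O(1/\eta).$$

Since $h_0/\eta\to0$, the projection $\Psi'$ of $\Psi$ onto $l_I\le2j_0$ has norm tending to one.

Let $\mu_0$ be the minimizer in (2), and choose the scale $h$ by $h^2=(1+\sqrt8\mu_0\eta)h_0^2$. In (C1) the remainder contributes $O(\eta^2)$. The terms $h_0^2L_I^2\Psi$ are $O(\eta)$ and are supported where $\xi_1=O(\eta)$. For $\hat u_1$ we use the Casimir relation. Up to the projection onto $l_I\le2j_0$, we obtain

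$$\hat x_1\Psi=\xi_1\Psi+O(\eta^2),\qquad\hat u_1\Psi=\sqrt8\,\eta\big(\mu_0+\tfrac12\eta^2\partial_1^2\big)\Psi+O(\eta^2).$$

The projection does not increase norms. Summing over $I$,

$$\frac{\langle\Psi',D\Psi'\rangle}{\|\Psi'\|^2}\le\eta^2\Big(\|t\varphi\|^2+\big\|\tfrac12\varphi''+\mu_0\varphi\big\|^2+o(1)\Big).\tag{C2}$$

After a Fourier transformation, the two norms form the quadratic form of (2) at $\mu_0$. Its ground state is even, so their sum can be made arbitrarily close to $\nu$.

Let $\psi_0$ be a lowest normalized eigenvector of $D$ among the intertwiners with the cubic symmetry of $\Psi'$. By (C2) and (17), its eigenvalue is

$$\lambda_0=(2^{1/3}\nu+o(1))h^{4/3}.$$

### 3. Removal of small volumes

Choose a smooth $\vartheta$ equal to one on $[-\frac12,\frac12]$ and supported in $(-\frac34,\frac34)$. Choose a smooth $\phi$ equal to one near zero, with support so small that $\phi(\Phi_2)\vartheta(d)=0$. By (A1),

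$$\phi(D)\,\vartheta(\hat d)^2\,\phi(D)=O(h^2).$$

Since $\phi(D)\psi_0=\psi_0$, the component of $\psi_0$ with $|\hat d|<\frac12$ has norm $O(h)$. Remove this component and normalize. The resulting state $\psi$ has the same symmetries and satisfies $\Theta\psi=0$. Furthermore,

$$\langle D\rangle\le\big(\lambda_0^{1/2}+O(h)\big)^2=\lambda_0(1+o(1)),\qquad\langle D^2\rangle=O(h^2).$$

As $(\hat G-1)\psi\to0$, we have $(\hat d^2-1)\psi\to0$ and $\langle\hat v\rangle\to1$. Thus $j/j_0\to1$, and $p=0$ for large $j_0$.

Equation (14) and the inequality in (11) now give $\alpha\le1+(\nu/2+o(1))j^{-4/3}$. Together with (19), this proves (20).
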